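\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sa}{\mathsf a}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jp}{\langle p\rangle}

\title{The overdamped limit of dynamic density functional theory:\\
Optimal error bounds for all data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

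\begin{document}
\maketitle

\begin{abstract}
Consider the nonlinear one-body Kramers equation for colloids with two-body
hydrodynamic interactions, at friction of order $1/\ep$. For smooth bounded
coefficients and every initial measure of finite kinetic energy, we prove that the
Smoluchowski equation of Goddard, Pavliotis and Kalliadasis describes the solution
with error $\cO(\ep^2/t)$ in total variation. The initial density must first be
displaced along a vector field that solves a Fredholm equation. The rate is optimal
for every admissible choice of coefficients. The interactions may be large, and the
pair distribution function may depend on the density. On a torus the error stays
$\cO(\ep^2)$ for all large times if the limit tends to a linearly stable state.
Without stability this can fail.
\end{abstract}

\noindent\textbf{Key words.} dynamic density functional theory, hydrodynamic
interactions, overdamped limit, initial slip, total variation.

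\noindent\textbf{AMS subject classifications.} 35Q84, 35B25, 82C31, 60H10.

\section{Introduction}

\subsection{Review of existing results on the overdamped limit}

A colloidal particle moving through a bath sets up a flow which acts on the other
particles. In phase space these hydrodynamic interactions appear as a friction tensor
that couples all the momenta. When the friction is strong one expects a description
by positions alone. For linear equations this reduction is classical
\cite{Nelson}, and its formal corrections were studied in \cite{Wil,Tit}.

The equations of dynamic density functional theory are nonlinear. Goddard, Pavliotis
and Kalliadasis \cite{GPK} closed the one-body Kramers equation by the Enskog
approximation and made a Hilbert expansion in the inverse friction $\ep$. Their
Theorem~4.1 states that, up to errors $\cO(\ep^2)$, the density solves a
Smoluchowski equation whose flux is determined by a Fredholm equation. It assumes
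Maxwellian initial data, a pair distribution function independent of $\ep$,
existence of solutions, and a non-negativity property of the equation for the first
corrector. The error is understood order by order, and the remainder is not
estimated. Section~5 of \cite{GPK} asks for an estimate in norm, for the correct
initial condition when the data are not Maxwellian, and for a treatment of pair
distributions that depend on the density.

Well-posedness of the limit equation in a bounded domain was proved in \cite{GMOP},
under a smallness condition on the off-diagonal friction. Rates of convergence are
known for several neighbouring models. For constant scalar friction, see
\cite{CT,SLD,CJ}. In particular, for Riesz forces and well-prepared data, Choi and
Jung \cite{CJ} obtain the rate $\ep$ in $L^1$, and the rate $\ep^2$ for the density
in $L^2(0,T;H^{-\beta})$. Friction depending on position is treated in \cite{HMVW}
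and, uniformly in time, in \cite{XZ}. Friction depending also on the law of the
position is treated in \cite{LJW}.

The closest convergence result that we know is that of Huang, Lv and Wang
\cite{HLW}. It concerns the Cucker--Smale equation with additive noise, where the
friction also acts nonlocally on the current. In our notation they obtain the
pathwise rate $\ep^{2/5}$ for data with four moments, and $\ep^{1/2}$ for data with
eight. The works \cite{CT,CJ,HLW} allow rougher kernels than we do.

\subsection{From the Hilbert expansion to optimal error bounds}

Our main result is that, for any initial measure of finite kinetic energy,
\[
 f^\ep(t)=M(p)\,\big(\bar\rho(t)+\ep\,\bar a(t)\cdot p\big)+\cO(\ep^2/t)
\]
in total variation with weight $1+|p|^2$. Here $M$ is the Maxwellian, and
$(\bar\rho,\bar a)$ solves the Smoluchowski equation of \cite{GPK} from an
explicitly displaced initial density. For smooth bounded coefficients this answers
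the three questions above, and it removes the existence and non-negativity
hypotheses.

The proof has two stages. First, three moment equations show that a corrected
density solves the Smoluchowski equation up to $\cO(\ep^2)$ in a weak norm. The
correction involves the inverse of the nonlocal friction operator; a pathwise
correction of this kind is used in \cite{HLW}. Second, we pass to total variation
without losing any power of $\ep$. For this we prove an inequality of
Doeblin--Fortet type \cite{DF} for the Kramers propagator, uniformly in $\ep$, and
iterate it over shrinking time intervals. Its proof adapts the freezing of
coefficients of \cite{FP,DR} and the interpolation idea of \cite{BC} to the two
scales of the problem.

Section~\ref{S:model} gives the model and the results. Section~\ref{S:exp} contains
the estimates, and Section~\ref{S:smol} deduces the theorems and some corollaries.
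Section~\ref{S:concl} lists what remains open. Three technical lemmas are proved in
Appendix~\ref{S:app}.

\section{Description of the model and statement of main results}\label{S:model}

Positions $r$ lie in $\Omega=\R^d$ or in a torus $\Omega=\R^d/L\mathbb Z^d$ with
$L\ge1$, and momenta $p$ lie in $\R^d$. We normalise the mass to one, absorbing the
particle number into the pair distribution function $g$. Put $\rho=\int f\dd p$,
$j=\int pf\dd p$ and $M(p)=(2\pi)^{-d/2}e^{-|p|^2/2}$. The Kramers equation of
\cite[Proposition 2.1]{GPK} is
\begin{equation}\label{K}
 \partial_tf+\frac1\ep\big(p\cdot\nabla_rf+F\cdot\nabla_pf\big)
 =\frac1{\ep^2}\nabla_p\cdot\big[A(p+\nabla_p)f+(Kj)f\big],
\end{equation}
where $(Kj)(r)=\int K(r,r')\,j(\mathrm dr')$ and
\begin{equation}\label{coef}
 A=\mathbf 1+\int gZ_1\,\rho(\mathrm dr'),\qquad K=gZ_2,\qquad
 F=-\nabla V_1-\int g\,\nabla_rV_2\,\rho(\mathrm dr').
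\end{equation}
Here $Z_1,Z_2$ are the two-body friction tensors and $V_1,V_2$ the potentials. In
physical units, $\ep=\sqrt{k_BT/m}/\gamma$, and $t$ is $k_BT/(m\gamma)$ times the
physical time. The Smoluchowski equation of \cite{GPK} is
\begin{equation}\label{S}
 \partial_t\rho+\nabla\cdot a=0,\qquad
 H_\rho a:=Aa+\rho\,Ka=(F-\nabla)\rho .
\end{equation}

Let $C^k$ be the space of functions with bounded continuous derivatives up to order
$k$. Let $E_k$ be the Banach space of sums of derivatives of order at most $k$ of
finite measures on $\Omega$, with norm
\[
 \|\mu\|_{-k}=\sup\{\langle\mu,\phi\rangle:\ \|\phi\|_{C^k}\le1\}.
\]
Thus $\|\cdot\|_0$ is total variation, which is the $L^1$ norm for densities. For
$k\ge1$ the norm of $E_k$ gives a complete metric for narrow convergence on the set
$\cP$ of probability measures. The same notation is used for vectors and tensors.
For measures on phase space we put $\|\mu\|_*=\int\jp^2\dd|\mu|$, where
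$\jp^2=1+|p|^2$.

We use only two properties of the coefficients.
\begin{itemize}
\item \textbf{Assumption 1} [Smoothness]. For all $k,l\ge0$, the maps
$\rho\mapsto A[\rho]$, $\rho\mapsto K[\rho]$ and $(t,\rho)\mapsto F[t,\rho]$ are
continuously differentiable from $E_k$, respectively $[0,\infty)\times E_k$, to
$C^l$. They and their first derivatives are bounded for $\rho\in\cP$, $t\ge0$. The
matrix $A$ is symmetric.
\item \textbf{Assumption 2} [Positive friction]. There is $\kappa>0$ such that, for
all $\rho\in\cP$, we have $A[\rho]\ge\kappa\mathbf 1$ on $\Omega$ and
\begin{equation}\label{pos}
 \int v\cdot Av\dd\rho+\iint v(r)\cdot K(r,r')v(r')\,\rho(\mathrm dr)\rho(\mathrm dr')
 \ge\kappa\int|v|^2\dd\rho,\qquad v\in L^2(\rho).
\end{equation}
\end{itemize}
Assumption 1 holds for \eqref{coef} if $g,Z_1,Z_2,\nabla V_1,\nabla V_2$ are bounded
together with all their derivatives. No decay at infinity is needed. It also allows
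weighted density functionals $g=G(r,r',(\varphi*\rho)(r),(\varphi*\rho)(r'))$ with
$G,\varphi$ in the same class.

The inequalities in Assumption 2 are those derived in \cite[Lemma 3.1 and Section
4]{GPK} from positivity of the $N$-body friction tensor. They are not smallness
conditions. For example, they hold with $\kappa=1$ whenever $Z_2=-Z_1$ and
$gZ_1\ge0$ is symmetric in $(r,r')$. Corollary~\ref{C:local} shows that they are
needed only along the limiting solution.

By a \emph{solution} $f^\ep$ of \eqref{K} we mean the laws of a weak solution of
\begin{equation}\label{SDE}
 \mathrm dX=\frac1\ep P\dd t,\qquad
 \mathrm dP=\frac1\ep b^\ep(t,X)\dd t-\frac1{\ep^2}A^\ep(t,X)P\dd t
 +\frac1\ep\sqrt{2A^\ep(t,X)}\dd B,
\end{equation}
with $\E|P_t|^2$ locally bounded. Here $B$ is Brownian motion,
$A^\ep=A[\rho^\ep]$ and $b^\ep=F[t,\rho^\ep]-\ep^{-1}K[\rho^\ep]j^\ep$. A narrowly
continuous probability solution of a Fokker--Planck equation, with coefficients
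integrable against it, is the family of marginals of a solution of the martingale
problem \cite{Tre}. So this definition covers all narrowly continuous distributional
solutions which are probability measures of locally bounded energy. Solutions of
\eqref{S} are narrowly continuous curves in $\cP$ that solve it in distributions,
with $a(t)\in E_1$.

Let $f_\ini$ be a probability measure with $\mathcal E=\int|p|^2\dd f_\ini<\infty$.
Its current is $j_\ini=\rho_\ini v_\ini$ with
$\int|v_\ini|^2\dd\rho_\ini\le\mathcal E$. By \eqref{pos} and the Lax--Milgram
lemma, the Fredholm equation
\begin{equation}\label{u}
 A[\rho_\ini]u+K[\rho_\ini](\rho_\ini u)=v_\ini
\end{equation}
has a unique solution, and $\int|u|^2\dd\rho_\ini\le\mathcal E/\kappa^2$. The
\emph{displaced initial density} is the push-forward
\begin{equation}\label{slip}
 \bar\rho_\ini=(\mathrm{id}+\ep u)_\#\,\rho_\ini .
\end{equation}

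Unless stated otherwise, $C,c>0$ depend only on $d$, the constants in the
assumptions, an upper bound for $\mathcal E$, and the indices of the norms involved.
They do not depend on $\ep$, $t$ or $L$. A constant $C_T$ may also depend on $T$.

\begin{theorem}[Smoluchowski equation]\label{T:main}
Let Assumptions 1 and 2 hold, and let $0<\ep\le1$ and $\mathcal E<\infty$.
\begin{enumerate}
\item[(i)] Equation \eqref{K} has a global solution with datum $f_\ini$. Equation
\eqref{S} has a unique global solution $\Phi_t\mu$ for each datum $\mu\in\cP$.
\item[(ii)] Let $\bar\rho(t)=\Phi_t\bar\rho_\ini$, with flux $\bar a$. Every
solution of \eqref{K} with datum $f_\ini$ satisfies
\begin{equation}\label{main}
 \big\|f^\ep(t)-M\big(\bar\rho(t)+\ep\,\bar a(t)\cdot p\big)\big\|_*
 \le C_T\,\frac{\ep^2}{t},\qquad \ep^2\le t\le T.
\end{equation}
If $\nabla\cdot(\rho_\ini u)=0$, in particular if $j_\ini=0$, one may replace
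$\bar\rho_\ini$ by $\rho_\ini$.
\item[(iii)] If $f_\ini=\rho_\ini M$ with $\rho_\ini\in W^{5,1}$, then
\[
 \sup_{0\le t\le T}\|\rho^\ep(t)-\Phi_t\rho_\ini\|_0
 \le C_T\|\rho_\ini\|_{W^{5,1}}\,\ep^2 .
\]
\end{enumerate}
\end{theorem}

Part (iii) is the assertion of \cite[Theorem 4.1]{GPK}, now as an estimate in norm.

For long times, let $\Omega$ be a torus and $F$ independent of $t$. Call a steady
state $\rho_\infty$ of \eqref{S} \emph{linearly stable} if the semigroup of the
equation linearised at $\rho_\infty$ decays exponentially, in operator norm, on the
mean-zero functions in $L^2$.

\begin{theorem}[Uniformity in time]\label{T:long}
In this setting, and under the hypotheses of Theorem~\ref{T:main}, suppose that
$\Phi_t\rho_\ini$ converges narrowly to a linearly stable steady state. Then the
left side of \eqref{main} is at most $C'\ep^2$ for all $t\ge1$, with $C'$
independent of $t$ and $\ep$.
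\end{theorem}

For interaction potentials of positive type the hypothesis holds for all data; see
Corollary~\ref{C:convex}.

\begin{theorem}[Optimality]\label{T:sharp}
Let Assumptions 1 and 2 hold, and put
$e_\ep(t)=\|\rho^\ep(t)-\Phi_t\rho_\ini\|_0$.
\begin{enumerate}
\item[(i)] For any coefficients and $f_\ini=\delta_{r_0}\otimes M$, we have
$e_\ep(t)\ge c\,\ep^2/t$ for $C\ep^2\le t\le c$.
\item[(ii)] For any coefficients, if $\mathcal E<\infty$ and
$\nabla\cdot(\rho_\ini u)\ne0$, then $\liminf_{\ep\to0}e_\ep(t)/\ep>0$ for all
small $t>0$.
\item[(iii)] Let $\Omega=\R$, $A=1$ and $K=F=0$. If $X_0=0$ and $P_0$ is symmetric
with infinite variance, then the solution of \eqref{SDE} has
$e_\ep(1)/\ep^2\to\infty$.
\item[(iv)] On the circle there are time-independent coefficients \eqref{coef}, a
smooth datum with $\mathcal E<\infty$ and $j_\ini=0$, and times $t_\ep\to\infty$,
such that $e_\ep(t_\ep)>1/4$ for all small $\ep$.
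\end{enumerate}
\end{theorem}

Thus the rate cannot be improved, and neither the displacement, nor finite energy,
nor stability can simply be omitted.

\section{The moment expansion}\label{S:exp}

We write $\theta=\theta(t)=e^{-ct/\ep^2}$, where $c$ may decrease from line to line.
For a matrix $A$, let $A^{(n)}$ act on tensors of order $n$ as the sum of the
actions of $A$ on each index.

\subsection{The friction operator and the limit equation}

Assumption 2 concerns $L^2(\rho)$, but it controls $H_\rho$ on spaces that do not
depend on $\rho$.

\begin{lemma}\label{L:H}
{\rm(i)} For $\rho\in\cP$ and $k\ge0$, we have
$\|e^{-\tau H_\rho}\|\le Ce^{-\kappa\tau/2}$ and $\|H_\rho^{-1}\|\le C$ as operators
on $E_k$.

{\rm(ii)} Let $k\ge1$, and let $\rho(t)\in\cP$ satisfy
$\|\rho(t)-\rho(s)\|_{-1}\le C|t-s|/\ep$. There is $\ep_0>0$ such that, for
$\ep\le\ep_0$, solutions of $\ep^2\partial_ty+H_{\rho(t)}y=z$ satisfy
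\[
 \|y(t)\|_{-k}\le C\theta(t-s)\|y(s)\|_{-k}
 +\frac C{\ep^2}\int_s^t\theta(t-t')\|z(t')\|_{-k}\dd t'.
\]
The same holds with $A[\rho(t)]^{(n)}$, $n\ge1$, in place of $H_{\rho(t)}$, and then
also in the norm of $W^{1,1}$.
\end{lemma}
\begin{proof} See Appendix~\ref{A:H}. \end{proof}

We may therefore define
\[
 \sa[\rho]=H_\rho^{-1}(F-\nabla)\rho,\quad D[\rho]=A^{-1},\quad
 b[\rho]=F-K\sa[\rho],\quad
 \cG_\rho\mu=\nabla\cdot\big(D[\rho](\nabla-b[\rho])\mu\big),
\]
suppressing the dependence on $t$. Since $\sa[\rho]=D(b-\nabla)\rho$, equation
\eqref{S} reads $\partial_t\rho=\cG_\rho\rho$.

By Assumption 1 and Lemma~\ref{L:H}(i), the following are continuously
differentiable functions of $(t,\rho)$ for $\rho\in E_k$ near $\cP$: the operators
$H_\rho^{\pm1}$ on $E_k$, the flux $\sa[\rho]\in E_{k+1}$, and the coefficients
$D[\rho],b[\rho]\in C^l$. On $\cP$ they and their derivatives are bounded. As $\cP$
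is convex, they are Lipschitz there. In particular,
\begin{equation}\label{lip}
 \|(\cG_\rho-\cG_{\rho'})\mu\|_{-2}\le C\|\rho-\rho'\|_{-k},
 \qquad\rho,\rho',\mu\in\cP .
\end{equation}

We use the following classical fact \cite[Chapter 9]{Fri}. Consider a uniformly
parabolic second-order equation whose coefficients are continuous and bounded in
time with values in every $C^l$. For $0<t-s\le T$, its fundamental solution
$\Gamma(t,x;s,y)$ satisfies
\[
 (t-s)^{(|\alpha|+|\beta|)/2}|\partial_x^\alpha\partial_y^\beta\Gamma|
 +|(\partial_x+\partial_y)^\alpha\Gamma|
 \le C_T(t-s)^{-d/2}e^{-c|x-y|^2/(t-s)} .
\]
On a torus one periodises $\Gamma$. Hence, for a narrowly continuous curve $\rho(t)$
in $\cP$, the propagator $U=U(t,s)$ of $\partial_t\mu=\cG_{\rho(t)}\mu$ satisfies
\begin{equation}\label{U}
 \|U\|_{E_k\to E_k}+\|U\|_{W^{l,1}\to W^{l,1}}
 +(t-s)^{(k+l)/2}\|U\|_{E_k\to W^{l,1}}\le C_T .
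\end{equation}
It preserves $\cP$. Duhamel's formula holds in $E_k$, by duality with the backward
equation.

\begin{lemma}\label{L:S}
{\rm(i)} Equation \eqref{S} has a unique global solution $\bar\rho$ for each datum
in $\cP$, and $\|\bar\rho(t)\|_{W^{l,1}}\le C$ for $t\ge1/2$.

{\rm(ii)} Let $k\ge2$. Let $\rho,\zeta,R$ be continuous on $[s,s+T]$, with values in
$\cP,E_{k-2},E_k$, and suppose that $\partial_t(\rho+\zeta)=\cG_\rho\rho+R$. For any
solution $\bar\rho$ of \eqref{S} on this interval, $\omega=\rho+\zeta-\bar\rho$
satisfies
\[
 \|\omega(t)\|_{-k}\le C_T\Big(\|\omega(s)\|_{-k}
 +\int_s^t\big(\|\zeta\|_{-(k-2)}+\|R\|_{-k}\big)\dd t'\Big).
\]
\end{lemma}
\begin{proof}
(i) Send a curve $\rho\in C([0,T];\cP)$ to the solution of
$\partial_t\mu=\cG_\rho\mu$ with the given datum. By \eqref{lip} and \eqref{U}, the
images of $\rho$ and $\rho'$ differ in $E_2$ by at most
$C_T\int_0^t\|\rho-\rho'\|_{-2}$. So an iterate of this map is a contraction. The
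bound follows from \eqref{U} on $[t-1/2,t]$.

(ii) We have
$\partial_t\omega=\cG_\rho\omega-\cG_\rho\zeta+(\cG_\rho-\cG_{\bar\rho})\bar\rho+R$.
Apply \eqref{U}, then \eqref{lip} with $\rho-\bar\rho=\omega-\zeta$, and then
Gronwall's lemma.
\end{proof}

\subsection{The current and the kinetic stress}

\begin{lemma}\label{L:exist}
Equation \eqref{K} has a global solution whenever $\mathcal E<\infty$.
\end{lemma}
\begin{proof} See Appendix~\ref{A:exist}. \end{proof}

Fix any solution. With $A^\ep,b^\ep$ regarded as given, \eqref{SDE} has locally
Lipschitz coefficients of linear growth, and so defines a Markov process. Denote its
forward equation by $\partial_tq=\cK q$ and its propagator on measures by
$\cT(t,s)$. Then $f^\ep(t)=\cT(t,s)f^\ep(s)$.

\begin{lemma}\label{L:energy}
For $\ep\le1$ and all $t$, we have $\E|P_t|^2\le C$. The Markov process started from
$(r,p)$ at time $s$ satisfies
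\begin{equation}\label{mom}
 \E|P_t|^n\le C+|p|^ne^{-\kappa(t-s)/\ep^2},\qquad n=2,4,8.
\end{equation}
In particular, $\|\cT(t,s)\mu\|_*\le C\|\mu\|_*$.
\end{lemma}
\begin{proof}
Let $X$ have law $\rho$, let $V$ be a square integrable random vector, and let
$(X',V')$ be an independent copy. Apply \eqref{pos} to $v=\E[V|X]$, and
$A\ge\kappa\mathbf 1$ to $V-v$. This gives
\begin{equation}\label{pos2}
 \E[V\cdot A(X)V]+\E[V\cdot K(X,X')V']\ge\kappa\,\E|V|^2 .
\end{equation}
By It\^o's formula and \eqref{pos2} with $V=P_t$,
\[
 \frac{\ep^2}2\frac{\mathrm d}{\mathrm dt}\E|P|^2
 \le\ep\,\E[F\cdot P]+\E\operatorname{tr}A^\ep-\kappa\E|P|^2
 \le C-\frac\kappa2\E|P|^2 .
\]
This proves the first claim, and hence $|\ep b^\ep|\le C$. For the process started
at $(r,p)$, It\^o's formula and Young's inequality now give
$\ep^2\frac{\mathrm d}{\mathrm dt}\E|P|^n\le C-\kappa\E|P|^n$.
\end{proof}

Define the Hermite tensors by
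$G:=e^{\xi\cdot p-|\xi|^2/2}=\sum_n\He_n(p):\xi^{\otimes n}/n!$. Then
\[
 (A:\nabla_p^2-Ap\cdot\nabla_p)G=-A\xi\cdot\nabla_\xi G,\qquad
 pG=(\nabla_\xi+\xi)G,\qquad\nabla_pG=\xi G .
\]
Comparing powers of $\xi$, we find that if $q$ has Hermite moments
$m_n=\int\He_n\,q\dd p$, then $(\partial_t-\cK)q$ has Hermite moments
\begin{equation}\label{Rn}
 R_n=\partial_tm_n+\frac1{\ep^2}(A^\ep)^{(n)}m_n+\frac1\ep\nabla\cdot m_{n+1}
 -\frac n\ep\Sym\big[(b^\ep-\nabla)\otimes m_{n-1}\big].
\end{equation}
Here $\Sym$ is the average over permutations of the indices. For $q=f^\ep$ the first
three moments are $\rho^\ep$, $j^\ep$ and the kinetic stress
$S^\ep=\int(p\otimes p-\mathbf 1)f^\ep\dd p$. With $H=H_{\rho^\ep}$, the equations
$R_0=R_1=0$ are
\begin{equation}\label{rhoj}
 \ep\,\partial_t\rho^\ep+\nabla\cdot j^\ep=0,\qquad
 \ep^2\partial_tj^\ep+Hj^\ep=\ep\big[(F-\nabla)\rho^\ep-\nabla\cdot S^\ep\big].
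\end{equation}
All moments used below are continuous in time with values in $E_1$, by continuity of
paths and dominated convergence. Their equations therefore hold classically in $E_2$.

For the rest of this section $\ep\le\ep_0$, where $\ep_0\le1/4$ is small enough for
Lemma~\ref{L:H}(ii) with $k\le5$. That lemma applies to $\rho^\ep$, by \eqref{rhoj}
and Lemma~\ref{L:energy}.

\begin{lemma}\label{L:jS}
For all $t\ge0$,
\[
 \|j^\ep\|_{-2}\le C(\ep+\theta),\qquad\|S^\ep\|_{-3}\le C(\ep^2+\theta),
\]
\begin{equation}\label{slow}
 \|\partial_t\rho^\ep\|_{-3}+\|\partial_tA^\ep\|_{C^l}+\|b^\ep\|_{C^l}
 \le C(1+\theta/\ep).
\end{equation}
If $f_\ini=\rho_\ini M$, the terms containing $\theta$ may be omitted.
\end{lemma}
\begin{proof}
The bracket in \eqref{rhoj} is bounded in $E_1$. Lemma~\ref{L:H}(ii) gives the bound
on $j^\ep$, and \eqref{slow} follows.

The stress equation involves higher moments, which may be infinite. We therefore
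write $f^\ep=f^\flat+f^\sharp$, where the two terms are the images under $\cT(t,0)$
of the restrictions of $f_\ini$ to $|p|\le1/\ep$ and to $|p|>1/\ep$. The second
restriction has mass at most $\mathcal E\ep^2$. The first has third moment at most
$\mathcal E/\ep$ and fourth moment at most $\mathcal E/\ep^2$. Let $m_n$ be the
Hermite moments of $f^\flat$. By \eqref{mom},
\[
 \|f^\sharp\|_*\le C(\ep^2+\theta),\qquad\|m_n\|_0\le C\quad(n\le2),\qquad
 \|m_4\|_0\le C(1+\theta/\ep^2).
\]
Also $\|m_3(0)\|_0\le C/\ep$ and $\|\ep b^\ep\|_{C^l}\le C(\ep+\theta)$. Apply
Lemma~\ref{L:H}(ii) to the equations $\ep^2R_n=0$. For $n=1$ and $n=3$ we obtain
\[
 \|m_1\|_{-2}\le C(\ep+\theta),\qquad\|m_3\|_{-2}\le C(\ep+\theta/\ep).
\]
For $n=2$ the source is
$-\ep\nabla\cdot m_3+2\ep\Sym[(b^\ep-\nabla)\otimes m_1]$. By these two bounds it is
$\cO(\ep^2+\theta)$ in $E_3$. Hence so are $m_2$ and $S^\ep$.

For Maxwellian data no splitting is needed. The fourth moment stays bounded and
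$m_n(0)=0$ for $n\ge1$, so no term $\theta$ arises.
\end{proof}

\subsection{The error in a weak norm}

\begin{proposition}\label{P:weak}
Put $\zeta=-\ep\nabla\cdot(H^{-1}j^\ep)$ and $w=j^\ep/\ep-\sa[\rho^\ep]$. Then
\[
 \partial_t(\rho^\ep+\zeta)=\cG_{\rho^\ep}\rho^\ep+R,
\]
and for all $t\ge0$,
\[
 \|\zeta\|_{-3}\le C(\ep^2+\ep\theta),\qquad\|R\|_{-5}\le C(\ep^2+\theta),\qquad
 \|w\|_{-4}\le C(\ep^2+\theta/\ep).
\]
If $f_\ini=\rho_\ini M$, these bounds improve to $C\ep^2$, $C\ep^2$ and
$C(\ep^2+\theta)$.
\end{proposition}
\begin{proof}
By \eqref{rhoj},
$j^\ep/\ep=\sa[\rho^\ep]-H^{-1}\nabla\cdot S^\ep-\ep H^{-1}\partial_tj^\ep$.
Inserting this in the continuity equation gives the identity, with
\[
 R=\nabla\cdot H^{-1}\big(\nabla\cdot S^\ep+\ep(\partial_tH)H^{-1}j^\ep\big).
\]
By \eqref{slow}, $\ep\,\partial_tH$ has norm at most $C(\ep+\theta)$ on $E_3$. The
bounds on $\zeta$ and $R$ now follow from Lemma~\ref{L:jS}. Next,
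\[
 \ep^2\partial_tw+Hw=-\nabla\cdot S^\ep-\ep^2\partial_t\big(\sa[\rho^\ep]\big),
\]
and the right side is $\cO(\ep^2+\theta)$ in $E_4$. The initial value $w(0)$ is
$\cO(1/\ep)$ in general, and $\cO(1)$ for Maxwellian data. Apply
Lemma~\ref{L:H}(ii).
\end{proof}

Equation \eqref{u} says that $H^{-1}j_\ini=\rho_\ini u$ at time zero. Thus
$\zeta(0)=-\ep\nabla\cdot(\rho_\ini u)$. Call a solution $\bar\rho$ of \eqref{S}
\emph{matched} if
\begin{equation}\label{match}
 \Big|\langle\bar\rho(0)-\rho_\ini,\phi\rangle
 -\ep\int u\cdot\nabla\phi\dd\rho_\ini\Big|
 \le C\ep^2\|\nabla^2\phi\|_\infty,\qquad\phi\in C^2 .
\end{equation}
By Taylor's formula, $\Phi_t\bar\rho_\ini$ is matched. So is $\Phi_t\rho_\ini$ when
$\nabla\cdot(\rho_\ini u)=0$. Since $\int_0^\infty\theta\dd t\le C\ep^2$,
Lemma~\ref{L:S}(ii) with $k=5$ shows that every matched solution satisfies
\begin{equation}\label{weak}
 \|\rho^\ep(t)-\bar\rho(t)\|_{-5}\le C_T(\ep^2+\ep\theta),\qquad0\le t\le T.
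\end{equation}

\subsection{The error in total variation}

Let $q=M\sum_{n\le3}m_n:\He_n/n!$, with symmetric tensors
$m_n\in C_tW^{1,1}\cap C^1_tL^1$. Its Hermite moments are the $m_n$, and
\begin{equation}\label{duh}
 q(t)=\cT(t,s)q(s)+\sum_{n\le4}\frac1{n!}
 \int_s^t\cT(t,t')\big(M\,R_n(t'):\He_n\big)\dd t' .
\end{equation}
To justify this Duhamel formula, replace $P$ in the two drifts of \eqref{SDE} by
$P\chi(P/\Lambda)$, with a smooth cutoff $\chi$. The backward equation then has
classical solutions with bounded derivatives. Pairing them with $q$ gives the
formula with an extra source, supported where $|p|\gtrsim\Lambda$. As
$\Lambda\to\infty$, this source tends to zero in $L^1$ by the Gaussian decay of $q$.
The propagators converge strongly in total variation, because \eqref{SDE} does not
explode.

The next lemma gains a factor $\ep$ for sources that carry no density.

\begin{lemma}\label{L:micro}
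Suppose $|b^\ep|\le C$ on $[s,t]$, and let $q=M\,m:\He_n/n!$ with $1\le n\le3$. Then
\[
 \|\cT(t,s)q\|_*\le C\big(\ep+\theta(t-s)\big)\|m\|_{W^{1,1}},\qquad
 \Big\|\int\cT(t,s)q\dd p\Big\|_0\le C\ep\|m\|_{W^{1,1}} .
\]
\end{lemma}
\begin{proof}
Extend $m$, and so $q$, to later times by $\ep^2\partial_tm=-(A^\ep)^{(n)}m$. By
Lemma~\ref{L:H}(ii), $\|m(t')\|_{W^{1,1}}\le C\theta(t'-s)\|m(s)\|_{W^{1,1}}$. In
\eqref{Rn} only $R_{n\pm1}$ are nonzero, and their $L^1$ norms are at most
$C\|m(t')\|_{W^{1,1}}/\ep$. So \eqref{duh} and Lemma~\ref{L:energy} give
$\|\cT(t,s)q(s)-q(t)\|_*\le C\ep\|m(s)\|_{W^{1,1}}$. Both claims follow, since
$\int q(t)\dd p=0$.
\end{proof}

The following inequality connects the weak and strong norms.

\begin{lemma}\label{L:DF}
Let $s\ge1/2$ and $\ep\le h\le1$. For every signed measure $\mu$ on phase space,
\[
 \|\cT(s+h,s)\mu\|_*\le Ch^{1/8}\|\mu\|_*+Ch^{-5/2}\Big\|\int\mu\dd p\Big\|_{-5}.
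\]
\end{lemma}
\begin{proof} See Appendix~\ref{A:DF}. \end{proof}

Let $\bar\rho$ be any solution of \eqref{S}, with flux $\bar a$, and put
$\bar A=A[\bar\rho]$ and $\bar b=b[\bar\rho]$. Define
\[
 \bar f=M\Big(\bar\rho+\ep\,\bar a\cdot p+\frac{\ep^2}2\sigma:\He_2\Big),\qquad
 \bar A^{(2)}\sigma=2\Sym[(\bar b-\nabla)\otimes\bar a].
\]
Since $\bar A\bar a=(\bar b-\nabla)\bar\rho$, formula \eqref{Rn} for $q=\bar f$
gives $R_0=R_4=0$ and
\begin{align*}
 R_1&=\ep(\partial_t\bar a+\nabla\cdot\sigma)
   +\ep^{-1}\big[(A^\ep-\bar A)\bar a-(b^\ep-\bar b)\bar\rho\big],\\
 R_2&=\ep^2\partial_t\sigma+(A^\ep-\bar A)^{(2)}\sigma
   -2\Sym[(b^\ep-\bar b)\otimes\bar a],\\
 R_3&=-3\ep\Sym[(b^\ep-\nabla)\otimes\sigma].
\end{align*}
The time derivatives of $\bar A$ and $\bar b$ are bounded in every $C^l$, because
$\|\partial_t\bar\rho\|_{-2}\le C$. Moreover,
$b^\ep=b[\rho^\ep]-K[\rho^\ep]w$. Therefore
\begin{equation}\label{res}
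 \sum_{n=1}^3\|R_n\|_{W^{1,1}}\le\frac C\ep
 \big(\ep^2+\|\rho^\ep-\bar\rho\|_{-5}+\|w\|_{-4}\big)\|\bar\rho\|_{W^{5,1}} .
\end{equation}

\begin{proposition}\label{P:TV}
Let $t\ge1$, and let $\bar\rho$ solve \eqref{S} on $[0,t]$. Then
\[
 \big\|f^\ep(t)-M\big(\bar\rho(t)+\ep\,\bar a(t)\cdot p\big)\big\|_*\le C\Delta,
 \qquad\Delta:=\ep^2+\sup_{[t-1/2,\,t]}\|\rho^\ep-\bar\rho\|_{-5}.
\]
\end{proposition}
\begin{proof}
Put $h_n=2^{-n-2}$, $t_0=t$ and $t_{n+1}=t_n-h_n$, so that $t_n>t-1/2$. Let
$x_n=\|(f^\ep-\bar f)(t_n)\|_*$, and note that $x_n\le C$.

On $[t-1/2,t]$ the right side of \eqref{res} is at most $C\Delta/\ep$, and $b^\ep$
is bounded. By Lemma~\ref{L:micro}, the integral term in \eqref{duh} for $\bar f$,
over any subinterval, has norm at most $C\Delta$. The position marginal of
$f^\ep-\bar f$ is $\rho^\ep-\bar\rho$. So Lemma~\ref{L:DF} gives
\[
 x_n\le C_0h_n^{1/8}x_{n+1}+Ch_n^{-5/2}\Delta\qquad\text{whenever }h_n\ge\ep .
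\]
The products $\Pi_n=\prod_{i<n}C_0h_i^{1/8}$ satisfy
$\Pi_n\le C_0^n2^{-n^2/16}\le C8^{-n}$. Let $N$ be the first index with $h_N<\ep$.
Then
\[
 x_0\le\Pi_Nx_N+C\Delta\sum_{n<N}\Pi_nh_n^{-5/2}
 \le C\ep^3+C\Delta\sum_{n\ge0}2^{-n/2}\le C\Delta .
\]
Finally, the term of $\bar f$ containing $\sigma$ has norm at most $C\ep^2$.
\end{proof}

\section{The Smoluchowski equation}\label{S:smol}

\subsection{Bounded time intervals}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) is contained in Lemmas~\ref{L:S} and~\ref{L:exist}.

We prove (ii) for every matched solution. Let first $1\le t\le T$. For
$\ep\le\ep_0$, combine \eqref{weak} with Proposition~\ref{P:TV}. For
$\ep_0<\ep\le1$ the left side of \eqref{main} is bounded, which suffices.

Earlier times follow by scaling. For $\ep\le\ell\le1$, put
\begin{equation}\label{zoom}
 \hat X_s=X_{\ell^2s}/\ell,\qquad\hat P_s=P_{\ell^2s},\qquad\hat\ep=\ep/\ell .
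\end{equation}
The law of this process solves \eqref{K} on $\Omega/\ell$, with parameter $\hat\ep$
and coefficients
\[
 A[\rho](\ell\hat r),\qquad K[\rho](\ell\hat r,\ell\hat r'),\qquad
 \ell F[\ell^2s,\rho](\ell\hat r).
\]
Here $\rho$ is the image of $\hat\rho$ under $\hat r\mapsto\ell\hat r$. Since
$\|\rho\|_{-k}\le\|\hat\rho\|_{-k}$, Assumptions 1 and 2 hold with the same
constants. Equations \eqref{S} and \eqref{u}, condition \eqref{match}, the energy
$\mathcal E$ and the left side of \eqref{main} are all invariant. For
$\ep^2\le t\le1$, take $\ell=\sqrt t$ and use the estimate at $s=1$. The resulting
bound is $C\hat\ep^2=C\ep^2/t$.

For (iii) we may assume $\ep\le\ep_0$. Take $\bar\rho=\Phi_t\rho_\ini$. By
Lemma~\ref{L:jS}, $b^\ep$ is bounded from time zero on. The difference
$f_\ini-\bar f(0)$ has only Hermite components of orders one and two, of size
$C\ep\|\rho_\ini\|_{W^{5,1}}$ in $W^{1,1}$. By \eqref{U}, \eqref{weak} and
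Proposition~\ref{P:weak}, the integral of \eqref{res} over $[0,T]$ is at most
$C_T\ep\|\rho_\ini\|_{W^{5,1}}$. Now use \eqref{duh} for $\bar f$ and the second
bound of Lemma~\ref{L:micro}.
\end{proof}

Taking moments in \eqref{main} gives an estimate in norm for the kinetic stress,
the term discussed in \cite[Corollary 4.3]{GPK}.

\begin{corollary}
For $\ep^2\le t\le T$,
\[
 \|\rho^\ep-\bar\rho\|_0+\|j^\ep-\ep\bar a\|_0+\|S^\ep\|_0\le C_T\,\ep^2/t .
\]
\end{corollary}

For a fixed $g$, positivity may be known only at the densities actually visited.
This is enough.

\begin{corollary}\label{C:local}
Let Assumption 1 hold, let $\mathcal E<\infty$, and let $\rho$ solve \eqref{S} on
$[0,T]$ with datum $\rho_\ini$. Suppose that Assumption 2 holds only at the measures
$\rho(t)$. Then, for small $\ep$, the solutions $f^\ep$ and $\bar\rho$ exist on
$[0,T]$, and Theorem~\ref{T:main}(ii),(iii) hold with constants that depend also on
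$\rho$.
\end{corollary}
\begin{proof}
We first show that positivity is an open condition. Suppose it holds at
$\mu\in\cP$, and let $\eta>0$. If $\nu$ is narrowly close to $\mu$, the coefficients
$A,K$ at the two measures differ uniformly by at most $\eta$. There are also
$X\sim\mu$ and $Y\sim\nu$ such that the event $J=\{|X-Y|\le\eta\}$ has probability
at least $1-\eta$. Given $v\in L^2(\nu)$, apply \eqref{pos2} at $\mu$ with
$V=v(Y)1_J$. On $J^c$ use $A[\nu]\ge(\kappa-\eta)\mathbf 1$ and
$\E[|v(Y)|1_{J^c}]\le\sqrt\eta\,\|v\|_{L^2(\nu)}$. This gives \eqref{pos} at $\nu$
with constant $\kappa-C\sqrt\eta$.

So Assumption 2 holds with $\kappa/2$ on a neighbourhood of the compact orbit of
$\rho$. By compactness there is a functional $\chi[\mu]\in[0,1]$ that vanishes near
the orbit, equals one outside this neighbourhood, and is a smooth function of
finitely many integrals $\langle\mu,\phi_i\rangle$ with $\phi_i\in C_c^\infty$.
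Replace $A$ by $A+\Lambda\chi\mathbf 1$ with $\Lambda$ large. The modified
coefficients satisfy both assumptions.

By \eqref{weak} and Lemma~\ref{L:S}(ii), the modified densities $\rho^\ep$ and
$\bar\rho$ stay within $\cO(\ep)$ of $\rho$ in $E_5$. For small $\ep$ they remain in
the interior of $\{\chi=0\}$, so they solve the original equations. Conversely, a
solution of the original equations solves the modified ones until it leaves this
open set, and the same bound prevents it from leaving.
\end{proof}

\subsection{Long times}

\begin{proof}[Proof of Theorem~\ref{T:long}]
In this proof constants may also depend on $L$, $\rho_\infty$ and $\rho_\ini$. The
state $\rho_\infty$ is smooth by Lemma~\ref{L:S}. The linearised operator is
$\cL\omega=\cG_{\rho_\infty}\omega+(\cG'\omega)\rho_\infty$, where $\cG'$ is the
derivative of $\rho\mapsto\cG_\rho$ at $\rho_\infty$. It is a bounded perturbation
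of an elliptic operator on $L^2$.

For $\mu,\nu\in\cP$ put $\mu_t=\Phi_t\mu$, $\nu_t=\Phi_t\nu$,
$\omega=\mu_t-\nu_t$ and $\Delta_0=\|\mu-\nu\|_{-5}$. Lemma~\ref{L:S}(ii) gives
$\|\omega\|_{-5}\le C_T\Delta_0$ on $[0,T]$. In the equation
\[
 \partial_t\omega=\cG_{\mu_t}\omega+(\cG_{\mu_t}-\cG_{\nu_t})\nu_t ,
\]
the last term is therefore at most $C_T\Delta_0$ in each $W^{l,1}$ for $t\ge1/2$.
By \eqref{U} on $[t-1/2,t]$ and Sobolev embedding,
$\|\omega\|_{C^2}\le C_T\Delta_0$ on $[1,T]$. This applies also to the pair
$(\nu,\rho_\infty)$. Now write
\[
 \partial_t\omega-\cL\omega=(\cG_{\mu_t}-\cG_{\rho_\infty})\omega
 +(\cG_{\mu_t}-\cG_{\nu_t})(\nu_t-\rho_\infty)
 +(\cG_{\mu_t}-\cG_{\nu_t}-\cG'\omega)\rho_\infty .
\]
The right side has mean zero. As $\mu,\nu\to\rho_\infty$ it is $o(1)\Delta_0$ in
$L^2$, uniformly on $[1,T]$. Linear stability yields
$\|\omega(T)\|_{-5}\le(Ce^{-cT}+o(1))\Delta_0$. We can therefore fix $T$, and then
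$\eta>0$, so that $\Phi_T$ is $\frac12$-Lipschitz on
\[
 \mathcal B_\eta=\{\mu\in\cP:\|\mu-\rho_\infty\|_{-5}\le\eta\}.
\]

Choose $s_0\ge1$ with $\Phi_{s_0}\rho_\ini\in\mathcal B_{\eta/2}$, and put
$s_n=s_0+nT$. For small $\ep$, both $\rho^\ep(s_0)$ and $\bar\rho(s_0)$ lie in
$\mathcal B_\eta$, at distance $\cO(\ep^2)$. The bounds of
Proposition~\ref{P:weak} are uniform in time, so Lemma~\ref{L:S}(ii) gives
\[
 \|\rho^\ep(s_n+t)-\Phi_t\rho^\ep(s_n)\|_{-5}\le C_T\ep^2,\qquad0\le t\le T .
\]
If $C_T\ep^2\le\eta/2$, induction shows that $\rho^\ep(s_n)$ and $\bar\rho(s_n)$
stay in $\mathcal B_\eta$. Their distances $d_n$ satisfy
$d_{n+1}\le d_n/2+C_T\ep^2$. Together with Lemma~\ref{L:S}(ii) and \eqref{weak},
this gives $\sup_{t\ge1/2}\|\rho^\ep-\bar\rho\|_{-5}=\cO(\ep^2)$.
Proposition~\ref{P:TV} completes the proof for small $\ep$. For the remaining
$\ep\le1$, the left side of \eqref{main} is bounded uniformly in $t\ge1$.
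\end{proof}

The next corollary uses the free energy as a Lyapunov function, as in \cite{GMOP}.

\begin{corollary}\label{C:convex}
On a torus, let $F=-\nabla(V_1+W*\rho)$, where $V_1,W$ are smooth and independent of
time, and $W$ is even with non-negative Fourier coefficients. Then the conclusion of
Theorem~\ref{T:long} holds for all data of finite energy and all $A,K$ satisfying
Assumptions 1 and 2.
\end{corollary}
\begin{proof}
Solutions of \eqref{S} are smooth and positive for $t>0$. Put
\[
 \mathcal F=\int\rho\big(\log\rho+V_1+\tfrac12W*\rho\big),\qquad
 \xi=\log\rho+V_1+W*\rho .
\]
The flux is $\rho v$, where $Av+K(\rho v)=-\nabla\xi$. By \eqref{pos},
\[
 \frac{\mathrm d\mathcal F}{\mathrm dt}=\int\rho\,v\cdot\nabla\xi
 \le-\kappa\int\rho|v|^2\le-c\int\rho|\nabla\xi|^2 .
\]
Orbits are precompact in $C^0$ for $t\ge1$, and $\mathcal F$ is constant along the
solution issued from any limit point. On such a solution $\nabla\xi=0$, so it is the
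unique minimiser $\rho_\infty$ of the strictly convex functional $\mathcal F$. Hence
every solution converges to $\rho_\infty$.

The flux vanishes at $\rho_\infty$. The linearised flux is therefore
$-H_{\rho_\infty}^{-1}(\rho_\infty\nabla\xi')$, where
$\xi'=\omega/\rho_\infty+W*\omega$. The form $Q=\int\omega\xi'$ is comparable to
$\|\omega\|_{L^2}^2$, and the same computation gives
$\mathrm dQ/\mathrm dt\le-c\|\nabla\xi'\|_{L^2}^2$. For $\omega$ of mean zero,
Poincar\'e's inequality gives $Q\le C\|\omega\|_{L^2}\|\nabla\xi'\|_{L^2}$. Thus
$Q\le C\|\nabla\xi'\|_{L^2}^2$, and $Q$ decays exponentially.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
(i) Let $\ep\le\ep_0$ and $t\le1$. We use the Maxwellian cases of Lemma~\ref{L:jS}
and Proposition~\ref{P:weak}. With Lemma~\ref{L:S}(ii) they give
\[
 \|\rho^\ep+\zeta-\Phi_t\delta_{r_0}\|_{-5}\le C\ep^2t,\qquad
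 \|\rho^\ep(t)-\delta_{r_0}\|_{-3}\le Ct .
\]
Fix a smooth $\phi$, supported in $|r-r_0|<1/4$ and equal to $|r-r_0|^2/2$ near
$r_0$. Since $j^\ep=\ep(\sa[\rho^\ep]+w)$,
\[
 \ep^{-2}\langle\zeta,\phi\rangle
 =\big\langle H^{-1}(\sa[\rho^\ep]+w),\nabla\phi\big\rangle
 =\big\langle H_{\delta_{r_0}}^{-2}(F-\nabla)\delta_{r_0},\nabla\phi\big\rangle
 +\cO(t+\ep^2+\theta).
\]
On vector fields that vanish at $r_0$, the adjoint of $H_{\delta_{r_0}}$ is
multiplication by $A$. The last pairing therefore equals
$\nabla\cdot(D^2\nabla\phi)(r_0)=\operatorname{tr}\big(D(r_0)^2\big)\ge c$. So there
are $t_*,\ep_*>0$, depending only on $d$ and the constants in the assumptions, such
that $e_\ep(t_*)\ge c\ep^2$ for $\ep\le\ep_*$. Apply this after the scaling
\eqref{zoom} with $\ell^2=t/t_*$.

(ii) Let $\omega=\Phi_t\bar\rho_\ini-\Phi_t\rho_\ini$. For $t\le1$,
Lemma~\ref{L:S}(ii) gives $\|\omega\|_{-2}\le C\ep$. As $\sa$ is Lipschitz,
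$\|\partial_t\omega\|_{-4}\le C\ep$. By \eqref{match},
\[
 \|\omega(t)\|_0\ge\|\omega(t)\|_{-4}
 \ge\ep\|\nabla\cdot(\rho_\ini u)\|_{-4}-C\ep^2-C\ep t .
\]
Now use \eqref{main}.

(iii) Put $\beta(t)=1-e^{-t/\ep^2}$ and $\nu(t)=\int_0^t\beta^2$. For a free
particle started at $(x,p)$, the position $X_t$ is Gaussian with mean
$x+\ep\beta(t)p$ and variance $2\nu(t)$. So $\cos X_t$ has mean
\[
 \phi_t(x,p)=e^{-\nu(t)}\cos\big(x+\ep\beta(t)p\big).
\]
We have $\nu(1)=1+\cO(\ep^2)$ and $\langle\Phi_1\delta_0,\cos\rangle=e^{-1}$. By
Fatou's lemma, $\ep^{-2}\E[1-\cos(\ep\beta(1)P_0)]\to\infty$, which proves the
claim.

(iv) On $\R/2\pi\mathbb Z$ take $g=1$, $Z_1=Z_2=0$, $V_1=0$ and
$V_2=-8\cos(r-r')$. Let $X_0$ be uniform. Given $X_0$, let $P_0$ be centred Gaussian
with variance $1-\frac12\cos X_0$. Then $j_\ini=0$, and $\Phi_t\rho_\ini$ is uniform
for all $t$.

Here \eqref{SDE} is a McKean--Vlasov equation with globally Lipschitz coefficients.
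Its solution is unique, so its law is invariant under $(r,p)\mapsto(-r,-p)$. Thus
$F=-8y(t)\sin r$, where $y(t)=\E\cos X_t$. It\^o's formula for
$\phi_{t-s}(X_s,P_s)$ gives
\[
 y(t)=\E\phi_t(X_0,P_0)+\int_0^tk(t,s)y(s)\dd s,
\]
\[
 k(t,s)=8\beta(t-s)e^{-\nu(t-s)}\,
 \E\big[\sin X_s\,\sin(X_s+\ep\beta(t-s)P_s)\big].
\]
The first term is a positive multiple of
$\int\cos x\,\exp(\ep^2\beta(t)^2\cos x/4)\dd x$, which is positive for $t>0$.

Suppose that $|\E\cos2X_s|\le1/4$ for all $s$. Then the expectation in $k$ is at
least $3/8-C\ep\ge1/4$, so $k(t,s)\ge2\beta(t-s)e^{-(t-s)}$. The Neumann series
shows that $y>0$ for $t>0$. Hence $I=\int_0^\infty e^{-t/2}y\dd t$ is positive and
finite, and
\[
 I\ge2I\int_0^\infty\beta(t)e^{-3t/2}\dd t\ge\big(\tfrac43-2\ep^2\big)I .
\]
This is impossible for small $\ep$. So $|\E\cos2X_{t_\ep}|>1/4$ at some time
$t_\ep$, and then $e_\ep(t_\ep)>1/4$. By \eqref{weak}, $t_\ep\to\infty$.
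\end{proof}

\section{Conclusions and open problems}\label{S:concl}

For smooth bounded coefficients with positive friction, the Smoluchowski equation of
\cite{GPK} is accurate to order $\ep^2/t$ in total variation for all data of finite
energy, and in general to no better order. At this accuracy the initial momenta
enter only through the displacement \eqref{slip}. By \eqref{u}, hydrodynamic
interactions make this displacement nonlocal: a current in one region shifts the
effective initial density in another.

Several questions are not settled here. Assumption 1 excludes hard cores, singular
lubrication forces and unbounded forces such as harmonic traps. Walls, and pair
distributions that depend on the momenta, are not treated. We do not claim
uniqueness for \eqref{K}, although the estimates hold for every solution. Finally,
our starting point is the closed equation \eqref{K}, so the error of the Enskog
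closure itself is not estimated.

\appendix
\section{Proofs of some lemmas of Section \ref{S:exp}}\label{S:app}

\subsection{Proof of Lemma \ref{L:H}}\label{A:H}

Let $Z(\tau,r)\ge\kappa\mathbf 1$ be a symmetric matrix with bounded
$r$-derivatives. Differentiating $\partial_\tau y=-Zy$ in $r$ and using induction,
we see that its fundamental matrix over a time $\tau$ has $C^k$ norm at most
$C(1+\tau)^ke^{-\kappa\tau}$. This proves the assertions about $A^{(n)}$.

The operator $H_\rho$ is bounded on $E_k$. By the power series of the exponential,
$\langle e^{-\tau H_\rho}a,v(0)\rangle=\langle a,v(\tau)\rangle$, where
$v(\tau)\in C^k$ solves
\[
 \partial_\tau v=-Av-\int K(r',\cdot)^{\mathsf T}v(r')\,\rho(\mathrm dr').
\]
By \eqref{pos}, $\|v(\tau)\|_{L^2(\rho)}\le e^{-\kappa\tau}\|v(0)\|_\infty$. Since
$K$ is smooth, the integral term has $C^k$ norm at most
$Ce^{-\kappa\tau}\|v(0)\|_\infty$. Duhamel's formula with $e^{-\tau A}$ now gives
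$\|v(\tau)\|_{C^k}\le Ce^{-\kappa\tau/2}\|v(0)\|_{C^k}$. This proves (i), with
$H_\rho^{-1}=\int_0^\infty e^{-\tau H_\rho}\dd\tau$.

For (ii), fix $\tau_0$ such that $\|e^{-\tau_0H_\rho}\|\le1/4$ for all
$\rho\in\cP$. On a time interval of length $\tau_0\ep^2$, the operator
$H_{\rho(t)}$ varies by $\cO(\ep)$ in norm. For small $\ep$, the propagator over
such an interval therefore has norm at most $1/2$. Iterate, and use Duhamel's
formula. \qed

\subsection{Proof of Lemma \ref{L:exist}}\label{A:exist}

Here $\ep$ is fixed, and constants may depend on it. On each interval
$[i/n,(i+1)/n)$, solve \eqref{SDE} with $A^\ep,b^\ep$ computed from the law at time
$i/n$. Since $|Kj|\le C\E|P|$, the inequalities of Doob and Gronwall bound
$\E\sup_{t\le T}|P_t|^2$ uniformly in $n$. So $A^\ep$ and $b^\ep$ are bounded on
$[0,T]$, uniformly in $n$. Given $(X_0,P_0)$, the fourth moments of the increments
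are then at most $C_T\langle P_0\rangle^4|t-s|^2$. Hence the laws on path space are
tight.

By Skorokhod's representation, a subsequence converges almost surely, locally
uniformly in time. The $L^2$ bound shows that its densities and currents converge in
$E_1$, locally uniformly in time. By Assumption 1 the coefficients converge
uniformly. The limit therefore solves the martingale problem for \eqref{SDE}, with
coefficients computed from its own law. \qed

\subsection{Proof of Lemma \ref{L:DF}}\label{A:DF}

Write $A=A^\ep$, $b=b^\ep$, $D=A^{-1}$ and $t=s+h$. By \eqref{slow}, the functions
$b$, $\partial_tA$ and $\nabla A$ are bounded on $[s,t]$. Start \eqref{SDE} from
$(r,p)$ at time $s$, and let $\pi$ be its law at time $t$. On a torus we lift the
process to $\R^d$ and project at the end. In this proof $\|\cdot\|_{L^n}$, for
$n=2,4,8$, is the norm of a random variable. By \eqref{mom},
$\|P\|_{L^8}\le C\jp$.

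For $0<\eta\le h$, let $(X^\eta,P^\eta)$ agree with $(X,P)$ up to time $t-\eta$.
Afterwards let it solve \eqref{SDE} with the same Brownian motion, with $b=0$, and
with the frozen matrix $A_0=A(t-\eta,X_{t-\eta})$. Let $\pi_\eta$ be its law at
time $t$. The natural scales of momentum and position are
\[
 \ell_p=\min(1,\sqrt\eta/\ep),\qquad\ell_r=\sqrt\eta\,\ell_p^2 .
\]

\emph{Step 1: the error of freezing.} We claim that
\begin{equation}\label{couple}
 \ell_r^{-1}\|X_t-X^\eta_t\|_{L^2}+\ell_p^{-1}\|P_t-P^\eta_t\|_{L^2}
 \le C\sqrt\eta\,\jp^3 .
\end{equation}
The process $Y=X+\ep DP$ satisfies
\begin{equation}\label{Y}
 \mathrm dY=\big[Db+\ep(\partial_tD)P+(P\cdot\nabla D)P\big]\dd t+\sqrt{2D}\dd B .
\end{equation}
On $[t-\eta,t]$ we have $\|X-X_{t-\eta}\|_{L^4}\le C\sqrt\eta\,\jp^2$. This follows
from $\mathrm dX=P\dd t/\ep$ when $\eta\le\ep^2$, and from \eqref{Y} when
$\eta\ge\ep^2$. Consequently $A,\sqrt A,D,\sqrt D$ differ from their frozen values
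by at most $C\sqrt\eta\,\jp^2$ in $L^4$.

For $t'\in[t-\eta,t]$,
\[
 P_{t'}-P^\eta_{t'}=\int_{t-\eta}^{t'}e^{-A_0(t'-z)/\ep^2}
 \Big[\Big(\frac b\ep-\frac{(A-A_0)P}{\ep^2}\Big)\dd z
 +\frac{\sqrt{2A}-\sqrt{2A_0}}\ep\dd B_z\Big].
\]
The integral of $e^{-\kappa(t'-z)/\ep^2}$ over this interval is at most
$C\ep^2\ell_p^2$, and $\ep\ell_p\le\sqrt\eta$. Therefore
\[
 \|P_{t'}-P_{t'}^\eta\|_{L^2}
 \le C\big(\ep\ell_p^2+\ell_p^2\sqrt\eta\,\jp^3+\ell_p\sqrt\eta\,\jp^2\big)
 \le C\ell_p\sqrt\eta\,\jp^3 .
\]
If $\eta\le\ep^2$, integration in time gives the bound for the position, since then
$\eta\ell_p/\ep=\ell_r$.

If $\eta\ge\ep^2$, put $D_0=A_0^{-1}$ and $Y^\eta=X^\eta+\ep D_0P^\eta$. This
process equals $Y$ at time $t-\eta$, and $\mathrm dY^\eta=\sqrt{2D_0}\dd B$. By
\eqref{Y}, $\|Y_t-Y^\eta_t\|_{L^2}\le C\eta\jp^2$. Moreover,
\[
 \ep\|DP_t-D_0P^\eta_t\|_{L^2}\le C\ep\sqrt\eta\,\jp^3\le C\eta\jp^3 .
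\]
As $\ell_r=\sqrt\eta$ in this case, \eqref{couple} follows.

\emph{Step 2: smoothness of the frozen law.} Condition on the state $(x_0,p_0)$ at
time $t-\eta$, and diagonalise $A_0$. The coordinates are then independent. For an
eigenvalue $\lambda\in[\kappa,C]$, put $\tau=\lambda\eta/\ep^2$. The corresponding
coordinates of $(X^\eta_t,P^\eta_t)$ have the law of
\begin{equation}\label{gauss}
 \Big(x_0+\frac\ep\lambda(1-e^{-\tau})p_0
 +\frac{\sqrt2\,\ep}\lambda\int_0^\tau(1-e^{-z})\dd B_z,\quad
 e^{-\tau}p_0+\sqrt2\int_0^\tau e^{-z}\dd B_z\Big).
\end{equation}
The two variances are comparable to $\ell_r^2$ and $\ell_p^2$. The correlation is a
continuous function of $\tau$ with values in $(0,1)$. It tends to $\sqrt3/2$ as
$\tau\to0$ and to $0$ as $\tau\to\infty$, so it stays away from $1$. Thus, after
dividing positions by $\ell_r$ and momenta by $\ell_p$, the law $\pi_\eta$ is a
mixture of Gaussians with covariances at least $c\mathbf 1$. In these coordinates
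its gradient has $L^1$ norm at most $C$.

\emph{Step 3: summation over scales.} Suppose that two probability densities have
gradients bounded by $C$ in $L^1$, and lie at Wasserstein distance $W_1$. Mollifying
at scale $\alpha$ bounds their $L^1$ distance by $C\alpha+CW_1/\alpha$, and so by
$CW_1^{1/2}$. The scales belonging to $\eta$ and $\eta/2$ are comparable. Steps 1
and 2 therefore give
\[
 \|\pi_\eta-\pi_{\eta/2}\|_0\le C\eta^{1/4}\jp^{3/2}.
\]
By \eqref{couple}, $\pi_\eta\to\pi$ narrowly as $\eta\to0$. Summing over
$\eta=2^{-n}h$ yields $\|\pi-\pi_h\|_0\le Ch^{1/4}\jp^{3/2}$.

Let $\gamma_r$ be the Gaussian law with mean $r$ and covariance $2hD(s,r)$. For
$\eta=h\ge\ep$ the scales are $\ell_r=\sqrt h$ and $\ell_p=1$. By \eqref{gauss}, the
rescaled means and covariances of $\pi_h$ and $\gamma_r\otimes M$ differ by at most
$C\jp\,\ep/\sqrt h\le C\jp\sqrt h$. The same bound holds for their rescaled
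Wasserstein distance, so the interpolation applies once more. Hence
$\nu=\pi-\gamma_r\otimes M$ satisfies
\[
 \|\nu\|_0\le\min\big(2,\,Ch^{1/4}\jp^{3/2}\big).
\]

\emph{Step 4: weights.} Since $h/\ep^2\ge1/h$, the Cauchy--Schwarz inequality and
\eqref{mom} with $n=4$ give
\[
 \|\nu\|_*\le C\|\nu\|_0^{1/2}\big(1+|p|^2e^{-\kappa/(2h)}\big)\le Ch^{1/8}\jp^2 .
\]
Integrate this against $|\mu|$, and write $\rho_\mu=\int\mu\dd p$. We obtain
\[
 \Big\|\cT(s+h,s)\mu-M\int\gamma_r\,\rho_\mu(\mathrm dr)\Big\|_*
 \le Ch^{1/8}\|\mu\|_* .
\]
Finally, for bounded measurable $\phi$, differentiation of the Gaussian density
shows that $r\mapsto\langle\gamma_r,\phi\rangle$ has $C^5$ norm at most
$Ch^{-5/2}\|\phi\|_\infty$. Therefore
$\|\int\gamma_r\,\rho_\mu(\mathrm dr)\|_0\le Ch^{-5/2}\|\rho_\mu\|_{-5}$, which
completes the proof. \qed

\end{document}
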